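\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\EO}{\operatorname{EO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The number of Eulerian orientations in covers of graphs\\ with small effective resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csikv\'ari and Imolay conjectured that, among the $k$-fold covers of a graph with even degrees, the disjoint union of $k$ copies has the most Eulerian orientations. We prove this, for all $k$, for graphs on $n$ vertices whose effective resistances are at most $c/\log n$, where $c>0$ is an absolute constant. In particular, the conjecture holds when the algebraic connectivity is at least a large constant times $\log n$, and it holds for almost all graphs with even degrees. The general case remains open.
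\end{abstract}

\section{Introduction}

An {\it Eulerian orientation} of a graph $G$ directs the edges so that the in-degree and the out-degree agree at each vertex. Their number, which we write as $\EO(G)$, is the partition function of the ice model \cite{Lieb} and is $\#P$-complete to compute \cite{MW}. A {\it $k$-cover} of $G$ is obtained by replacing each vertex by $k$ copies and each edge by a perfect matching between the copies of its ends. Csikv\'ari and Imolay \cite{CI} conjectured that
\begin{equation}\label{conj}
\EO(H)\le \EO(G)^k
\end{equation}
for every graph $G$ with even degrees and every $k$-cover $H$ of $G$. In this paper we prove (\ref{conj}) for all covers of every graph with small effective resistances. We do not settle the conjecture for all graphs.

The case $k=2$ is proved in \cite{CI} from an inequality of Csikv\'ari \cite{Cs} for perfect matchings. By Schrijver's reduction of $\EO(G)$ to a permanent \cite{Sch}, the conjecture is a special case of Vontobel's conjecture on permanents of lifted matrices \cite{Von}. Ruozzi \cite{Ru} proved the corresponding inequality for all log-supermodular models, but the condition of balance at a vertex is not log-supermodular.

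Asymptotic formulas for $\EO(G)$ are known for complete graphs \cite{McK} and for expanders of large degree \cite{II,IIM,IMZ}; the widest of these results requires degree much larger than $\log^8 n$. They do not yield (\ref{conj}), because $k$ is unbounded and a connected cover of an expander can have edge cuts of size two. We use the same integral as these papers, which goes back to McKay \cite{McK}, but we do not evaluate it. We isolate a part of it to which Ruozzi's theorem applies exactly, and we bound the rest by effective resistances, which are controlled in every cover.

The paper is arranged as follows. Section 2 contains the main result. Section 3 collects the facts about electrical networks that we need. In Section 4 the number of Eulerian orientations is written as a signed sum of integrals. The main term of this sum is treated in Section 5 and the other terms in Section 6, with two lemmas postponed to Section 8. The proof is completed in Section 7.

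\section{The inequality for covers}

All graphs are finite and have no loops. Multiple edges are allowed. We write $VX$ and $EX$ for the vertex set and the edge set of a graph $X$. Throughout,
\begin{equation}\label{G}
G \text{ is connected, has $n\ge2$ vertices and $m$ edges, and all its degrees are even.}
\end{equation}

Every edge is given a fixed reference direction. A $k$-cover $H$ of $G$ has the vertex set $VG\times\{1,\dots,k\}$. For each edge $e=(u,v)$ of $G$ there is a permutation $\sigma_e$, and the edges of $H$ over $e$ go from $(u,j)$ to $(v,\sigma_e(j))$, $1\le j\le k$. Each component of $H$ is a $k'$-cover of $G$ for some $k'$, and these numbers add up to $k$. We call a component {\it trivial} if $k'=1$.

For $f:VX\to\C$ and an edge $e=(u,v)$ put
\begin{equation}
\nabla f(e)=f(u)-f(v),\qquad D(f)=D_X(f)=\sum_{e\in EX}|\nabla f(e)|^2 .
\end{equation}
Thus $D$ is the quadratic form of the Laplacian matrix. The second smallest eigenvalue $\lambda_1$ of this matrix is the algebraic connectivity. If $X$ is connected, $F\subset VX$ is non-empty and $v\notin F$, the {\it effective resistance} between $v$ and $F$ is
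\begin{equation}\label{R}
R_X(v,F)=\max\left\{\frac{|f(v)|^2}{D_X(f)}\ :\ f\not\equiv0,\ f=0\text{ on }F\right\}.
\end{equation}
For $F=\{o\}$ we write $R_X(v,o)$.

\begin{Theorem}\label{main}
Let $G$ satisfy (\ref{G}), and suppose that for some vertex $o$
\begin{equation}\label{cond}
\sum_{v\ne o}\exp\left(-\frac{1}{11000\,R_G(v,o)}\right)\le 10^{-5}.
\end{equation}
Then for every $k\ge1$ and every $k$-cover $H$ of $G$
\begin{equation}\label{main_eq}
\EO(H)\le e^{-(k-s)/200}\,\EO(G)^k,
\end{equation}
where $s$ is the number of trivial components of $H$. In particular, (\ref{conj}) holds, with equality only for the disjoint union of $k$ copies of $G$.
\end{Theorem}

Condition (\ref{cond}) is satisfied if $R_G(v,o)\le c/\log n$ for all $v\ne o$, where $c>0$ is a suitable absolute constant. We have not optimized the numerical constants.

\begin{Corollary}\label{cor}
The conclusion of Theorem \ref{main} holds
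\begin{itemize}
\item[(a)] for every graph satisfying (\ref{G}) with $\lambda_1\ge 22000\log(10^5n)$;
\item[(b)] for every simple graph satisfying (\ref{G}) with all degrees at least $n/2+11000\log(10^5n)$;
\item[(c)] for all but an exponentially small fraction of the simple graphs with even degrees on $n$ labelled vertices.
\end{itemize}
\end{Corollary}

\noindent{\bf Remark 2.1.} Part (a) includes expanders of logarithmic degree. For bipartite graphs, Eulerian orientations correspond bijectively to subgraphs containing exactly half of the edges at each vertex. So for bipartite $G$ the theorem also bounds the number of these subgraphs.

\medskip
The earlier result of Csikv\'ari and Imolay is the following.

\begin{Theorem}[\cite{CI}]\label{two}
If all degrees of $G$ are even and $H$ is a $2$-cover of $G$, then $\EO(H)\le\EO(G)^2$.
\end{Theorem}

Theorem \ref{two} needs no condition like (\ref{cond}), but it reaches only the covers obtained by taking $2$-covers repeatedly. Theorem \ref{main} puts no restriction on the cover, and its proof does not use Theorem \ref{two}.

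\section{Some properties of effective resistance}

Let $X$ be connected and let $F\subset VX$ be non-empty. We recall some standard facts, see \cite[Chapter 2]{LP}. Every $z:F\to\C$ has a unique extension $h$ to $VX$ minimizing $D$, called its {\it harmonic extension}. Each value of $h$ is a convex combination of the values of $z$, with coefficients that do not depend on $z$. Every extension $f$ of $z$ satisfies
\begin{equation}\label{pyth}
D(f)=D(h)+D(f-h).
\end{equation}
We denote the minimum $D(h)$ by $D^F(z)$. A Schur complement of a Laplacian matrix is the Laplacian matrix of a weighted graph, so
\begin{equation}\label{schur}
D^F(z)=\sum_{\{j,l\}\subset F}c_{jl}\,|z(j)-z(l)|^2
\end{equation}
for some numbers $c_{jl}=c_{lj}\ge0$ independent of $z$.

\begin{Lemma}\label{L_cover}
Let $H$ be a connected $k$-cover of $G$ and let $F=\{o\}\times\{1,\dots,k\}$. Then for all $v\ne o$ and all $j$
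\begin{equation}
R_H((v,j),F)\le R_G(v,o).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_cover}]
Let $f:VH\to\C$ vanish on $F$, and put $f^*(u)=\max_l|f(u,l)|$. Then $f^*(o)=0$. For each edge $e=(u,u')$ of $G$ we have
\[
|f^*(u)-f^*(u')|\le\max_l|f(u,l)-f(u',\sigma_e(l))|,
\]
so $D_G(f^*)\le D_H(f)$. Hence $|f(v,j)|^2\le f^*(v)^2\le R_G(v,o)D_H(f)$.
\end{proof}

\begin{Lemma}\label{L_degree}
Let $|F|\ge2$ and $R_X(v,F)\le1/4$ for all $v\notin F$. Then $\sum_{l\ne j}c_{jl}\ge1/4$ for every $j\in F$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_degree}]
Let $h$ be the harmonic extension of the function equal to $1$ at $j$ and to $0$ on the rest of $F$. Then $0\le h\le1$ and $D(h)=\sum_{l\ne j}c_{jl}$. Suppose that $D(h)<1/4$.

The function $f=\min(h,1-h)$ vanishes on $F$ and has $D(f)\le D(h)$. By (\ref{R}), $f<1/4$ everywhere. Thus each vertex has $h<1/4$ or $h>3/4$, and both cases occur on $F$. Since $X$ is connected, some edge has $|\nabla h(e)|>1/2$. This gives $D(h)>1/4$, a contradiction.
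\end{proof}

The next lemma shows that a function with small $D$ is approximately determined by few of its values.

\begin{Lemma}\label{L_greedy}
Let $z:VX\to\C$ and $\eta>0$. There is a set $T\subset VX\setminus F$ such that the harmonic extension $h_T$ of $z|_{F\cup T}$ satisfies $\|z-h_T\|_\infty\le\eta$, and
\begin{equation}\label{greedy}
D(z)\ge D^F(z|_F)+\sum_{v\in T}\frac{\eta^2}{R_X(v,F)}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_greedy}]
Start with $T=\emptyset$, for which $D(h_T)=D^F(z|_F)$. As long as some vertex has $|z(v)-h_T(v)|>\eta$, add one such vertex to $T$. It lies outside $F\cup T$, so the process stops.

The function $h_{T\cup\{v\}}$ extends $z|_{F\cup T}$, and $h_{T\cup\{v\}}-h_T$ vanishes on $F$. By (\ref{pyth}) and (\ref{R}),
\[
D(h_{T\cup\{v\}})-D(h_T)=D(h_{T\cup\{v\}}-h_T)\ge\frac{\eta^2}{R_X(v,F)}.
\]
Summing over the steps and using $D(z)\ge D(h_T)$ for the final $T$ gives (\ref{greedy}).
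\end{proof}

\section{The number of orientations as a sum of integrals}

Let $X$ be connected with even degrees. Then $\EO(X)$ is the constant term of the product of $\xi_u/\xi_v+\xi_v/\xi_u$ over all edges $(u,v)$. As in \cite{McK}, Cauchy's formula with $\xi_v=e^{i\theta(v)}$ gives
\begin{equation}\label{cauchy}
\EO(X)=2^{|EX|}\pi^{-|VX|}\int_{[0,\pi)^{VX}}\prod_{e\in EX}\cos\nabla\theta(e)\,d\theta .
\end{equation}
Here we used that the integrand has period $\pi$ in each variable, since the degrees are even.

Let $F$ be a non-empty proper subset of $VX$ and let $U=VX\setminus F$. Real functions on $F$ or on $U$ will be extended to $VX$ by zero. We can write (\ref{cauchy}) as
\begin{equation}\label{EOZ}
\EO(X)=2^{|EX|}\pi^{-|VX|}\int_{[0,\pi)^F}Z(\varphi)\,d\varphi,
\qquad
Z(\varphi)=\int_{[0,\pi)^U}\prod_{e\in EX}\cos\nabla(x+\varphi)(e)\,dx .
\end{equation}

Define
\begin{equation}
w(t)=\begin{cases}\cos t,&|t|<\pi/2,\\ 0,&|t|\ge\pi/2,\end{cases}
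\qquad\qquad
W(a)=\prod_{e\in EX}w(a(e))\quad\text{for } a\in\R^{EX}.
\end{equation}
The function $w$ is even, continuous and log-concave. Since $X$ is connected and $F\ne\emptyset$, the function $x\mapsto W(\nabla x+a)$ has compact support in $\R^U$. Put
\begin{equation}
I(a)=\int_{\R^U}W(\nabla x+a)\,dx,\qquad M(a)=\max_{x\in\R^U}W(\nabla x+a).
\end{equation}
Note that $M(0)=1$. We attach a subscript to $Z$ and $I$ when the graph has to be shown.

Let $\Omega\subset\Z^{EX}$ be a system of representatives for the cosets of the subgroup $\{\nabla p: p\in\Z^U\}$, chosen so that $0\in\Omega$. The following decomposition is analogous to the separation of spin waves and vortices in plane rotator models, see for example \cite{FS}.

\begin{Lemma}\label{L_sum}
For every $\varphi\in\R^F$
\begin{equation}\label{sum}
Z(\varphi)=\sum_{\omega\in\Omega}(-1)^{\sum_e\omega(e)}\,I(\nabla\varphi+\pi\omega),
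\end{equation}
and only finitely many terms are non-zero.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_sum}]
We have $\cos t=\sum_{j\in\Z}(-1)^jw(t+\pi j)$. Applying this to each edge gives
\[
Z(\varphi)=\sum_{\omega'\in\Z^{EX}}(-1)^{\sum_e\omega'(e)}\int_{[0,\pi)^U}W(\nabla x+\nabla\varphi+\pi\omega')\,dx,
\]
a sum with finitely many non-zero terms. The map $\nabla$ is injective on $\Z^U$, so each $\omega'$ has a unique form $\omega+\nabla p$ with $\omega\in\Omega$ and $p\in\Z^U$. The sign does not depend on $p$, because
\[
\sum_e\nabla p(e)\equiv\sum_v\deg(v)\,p(v)\equiv0\pmod 2 .
\]
The cubes $[0,\pi)^U+\pi p$ partition $\R^U$. Summing over $p$ therefore gives (\ref{sum}).
\end{proof}

\section{The dominant part of the integral}

In this section we compare the terms $I(0)$ for a graph and its cover. Condition (\ref{cond}) is not needed here.

A non-negative function $g$ is {\it log-supermodular} if $g(x)g(y)\le g(x\wedge y)g(x\vee y)$, where the minimum and maximum are taken coordinatewise. Given vectors $x^1,\dots,x^k$, let $x^{(j)}$ be the vector which has in each coordinate the $j$-th largest of their entries in that coordinate. We use the following case of a theorem of Ruozzi.

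\begin{Theorem}[{\cite[Theorem 3.8]{Ru}}]\label{Ruozzi}
Let $f:\{0,1\}^N\to[0,\infty)$, and let $g:\{0,1\}^{kN}\to[0,\infty)$ be log-supermodular. Suppose that for all $x^1,\dots,x^k$
\begin{equation}\label{sorted}
g(x^1,\dots,x^k)\le\prod_{j=1}^kf(x^{(j)}).
\end{equation}
Then $\sum_{x^1,\dots,x^k}g(x^1,\dots,x^k)\le\big(\sum_xf(x)\big)^k$.
\end{Theorem}

Continuous versions are considered in \cite{Ru2}. We derive the one we need directly.

\begin{Lemma}\label{L_dominant}
Let $H$ be a connected $k$-cover of $G$. Take $F=\{o\}$ for $G$ and $F=\{o\}\times\{1,\dots,k\}$ for $H$. Then
\begin{equation}\label{dominant}
I_H(0)\le I_G(0)^k.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_dominant}]
Let $a\ge a'$ and $b\ge b'$ be real numbers. The differences $a-b$ and $a'-b'$ lie between $a'-b$ and $a-b'$, and the two pairs have the same sum. By log-concavity,
\begin{equation}\label{uncross}
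w(a-b')\,w(a'-b)\le w(a-b)\,w(a'-b').
\end{equation}
Thus $(a,b)\mapsto w(a-b)$ is log-supermodular.

For real functions $x,x^1,\dots,x^k$ on $VG$ vanishing at $o$, the integrands of $I_G(0)$ and $I_H(0)$ are
\[
f(x)=\prod_{e=(u,v)}w\big(x(u)-x(v)\big),\qquad
g(x^1,\dots,x^k)=\prod_{e=(u,v)}\ \prod_{j=1}^kw\big(x^j(u)-x^{\sigma_e(j)}(v)\big).
\]
The function $g$ is a product of log-supermodular functions, so it is log-supermodular.

The factor of $g$ belonging to $e$ pairs the $k$ values over $u$ with the $k$ values over $v$. If two pairs are oppositely ordered, then by (\ref{uncross}) exchanging partners does not decrease this factor. So the factor is largest when the values are paired in decreasing order. This proves (\ref{sorted}) for our $f$ and $g$.

In both graphs every vertex is at distance less than $n$ from $F$. Hence $f$ and $g$ vanish unless all their arguments lie in $[-\pi n,\pi n]$. Fix $\delta>0$ and restrict the arguments to the finite set $\Lambda=\delta\Z\cap[-\pi n,\pi n]$. Encode $t\in\Lambda$ by the vector $(\mathbf 1_{t\ge r})_{r\in\Lambda}$. This encoding is injective and commutes with taking the $j$-th largest element, in particular with minima and maxima.

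Extend $f$ and $g$ by zero to the binary vectors that are not encodings. The extension of $g$ is log-supermodular, and (\ref{sorted}) still holds. Theorem \ref{Ruozzi} gives $\sum g\le(\sum f)^k$, with sums over the grid points. Multiplying by $\delta^{k(n-1)}$ and letting $\delta\to0$, we obtain (\ref{dominant}).
\end{proof}

\section{The remaining parts of the integral}

Let $X$, $F$ and $U$ be as in Section 4, and put
\begin{equation}\label{Pi}
\Pi_X=\prod_{v\in U}\left(1+82\exp\left(-\frac1{11000\,R_X(v,F)}\right)\right).
\end{equation}
We first bound each term of (\ref{sum}) in terms of the maximum of its integrand, and then sum these maxima.

\begin{Lemma}\label{L_shift}
For every $a\in\R^{EX}$ we have $I(a)\le M(a)\,I(0)$.
\end{Lemma}

\begin{Lemma}\label{L_max}
For every $\varphi\in\R^F$
\begin{equation}\label{max}
\sum_{\omega\in\Omega}M(\nabla\varphi+\pi\omega)\le\Pi_X\exp\left(-\tfrac1{16}D^F(e^{2i\varphi})\right).
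\end{equation}
\end{Lemma}

Both lemmas are proved in Section 8. Together with (\ref{sum}) they give
\begin{equation}\label{upper}
|Z(\varphi)|\le I(0)\,\Pi_X\exp\left(-\tfrac1{16}D^F(e^{2i\varphi})\right).
\end{equation}
For $\varphi=0$ the term $\omega=0$ of (\ref{max}) equals $1$, so the other terms add up to at most $\Pi_X-1$. Therefore
\begin{equation}\label{lower}
Z(0)\ge(2-\Pi_X)\,I(0).
\end{equation}

For a connected cover, the losses in (\ref{upper}) and (\ref{lower}) will be outweighed by a gain from the integration over $\varphi$.

\begin{Lemma}\label{L_gain}
Let $|F|=k\ge2$ and $R_X(v,F)\le1/4$ for all $v\in U$. Then
\begin{equation}\label{gain}
\pi^{-k}\int_{[0,\pi)^F}\exp\left(-\tfrac1{16}D^F(e^{2i\varphi})\right)d\varphi\le e^{-k/140}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_gain}]
Split $F$ into parts $B$ and $B'$, with $|B|\ge k/2$, so that the total weight $c_{jl}$ between the parts is maximal. Moving one vertex cannot increase this weight. By Lemma \ref{L_degree}, each $j\in B$ therefore has $\sum_{l\in B'}c_{jl}\ge1/8$.

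For $j\in B$ and $l\in B'$ let $p_{jl}=c_{jl}/\sum_{r\in B'}c_{jr}$. By (\ref{schur}) and the identity $|e^{2ia}-e^{2ib}|^2=4\sin^2(a-b)$,
\[
\tfrac1{16}D^F(e^{2i\varphi})\ge\sum_{j\in B}\sum_{l\in B'}p_{jl}\,\frac{\sin^2(\varphi(j)-\varphi(l))}{32}.
\]
By convexity of the exponential, the integrand of (\ref{gain}) is at most
\[
\prod_{j\in B}\ \sum_{l\in B'}p_{jl}\exp\left(-\frac{\sin^2(\varphi(j)-\varphi(l))}{32}\right).
\]
Fix $\varphi$ on $B'$. Then the factors depend on different variables, and the mean of each is
\[
\frac1\pi\int_0^\pi e^{-(\sin^2t)/32}\,dt
\le\frac1\pi\int_0^\pi\big(\cos^2t+e^{-1/32}\sin^2t\big)\,dt
=\frac{1+e^{-1/32}}2\le e^{-1/70}.
\]
Since $|B|\ge k/2$, this proves (\ref{gain}).
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
The number of Eulerian orientations is multiplicative over components, and a trivial component contributes $\EO(G)$. So it suffices to treat a connected $k$-cover $H$ with $k\ge2$. Choose the sets $F$ as in Lemma \ref{L_dominant}. By (\ref{cond}) and Lemma \ref{L_cover},
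\begin{equation}\label{Pis}
\Pi_G\le\exp(82\cdot10^{-5})<1.001,\qquad \Pi_H\le\Pi_G^{\,k}.
\end{equation}

The integrand of (\ref{cauchy}) is periodic and does not change when a constant is added to $\theta$. Hence $Z_G(\varphi)$ does not depend on its single variable. By (\ref{EOZ}), (\ref{lower}) and (\ref{Pis}),
\begin{equation}\label{EOG}
\EO(G)=2^m\pi^{-(n-1)}Z_G(0)\ge0.999\cdot2^m\pi^{-(n-1)}I_G(0).
\end{equation}

Condition (\ref{cond}) implies $R_G(v,o)\le1/4$ for all $v\ne o$. By Lemma \ref{L_cover}, we may apply Lemma \ref{L_gain} to $H$. From (\ref{EOZ}), (\ref{upper}) and (\ref{gain}) we get
\[
\EO(H)\le2^{km}\pi^{-k(n-1)}\,I_H(0)\,\Pi_H\,e^{-k/140}.
\]
Now (\ref{dominant}), (\ref{Pis}) and (\ref{EOG}) give
\[
\EO(H)\le\left(\frac{1.001}{0.999}\,e^{-1/140}\,\EO(G)\right)^k\le e^{-k/200}\,\EO(G)^k .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\mu$ is the mean value of $f:VG\to\C$, then
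\[
|f(v)-f(o)|^2\le2\sum_u|f(u)-\mu|^2\le 2D(f)/\lambda_1 .
\]
Hence $R_G(v,o)\le2/\lambda_1$, and in case (a) each term of (\ref{cond}) is at most $10^{-5}/n$.

Case (b) follows from (a) and Fiedler's inequality $\lambda_1\ge2\min_v\deg(v)-n+2$ for simple graphs \cite{Fi}.

For (c), let $G$ be uniformly random among the simple graphs with even degrees on $n$ labelled vertices. Deleting a fixed vertex is a bijection from these graphs to all simple graphs on the other $n-1$ vertices. So the number of common neighbours of two given vertices is at least a binomial variable with parameters $n-3$ and $1/4$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ every pair of vertices has at least $n/5$ common neighbours. Then $G$ is connected, and the edge-disjoint paths of length two show that $R_G(v,o)\le10/n$ for all $v\neq o$. This gives (\ref{cond}) for large $n$.
\end{proof}

\section{Proofs of Lemma \ref{L_shift} and Lemma \ref{L_max}}

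We use the Pr\'ekopa--Leindler inequality, see \cite{Ga}, in the following form. If $f_1,f_2,f_3$ are non-negative integrable functions on $\R^N$ such that $f_3(\frac{x+y}2)^2\ge f_1(x)f_2(y)$ for all $x,y$, then $(\int f_3)^2\ge\int f_1\int f_2$.

\begin{proof}[Proof of Lemma \ref{L_shift}]
For all real $s,t$
\begin{equation}\label{cos}
w(s+t)\,w(s-t)\le w(s)^2\,w(t)^2.
\end{equation}
Indeed, if the left side is positive, then $|s|+|t|<\pi/2$ and the left side equals $\cos^2s\cos^2t-\sin^2s\sin^2t$.

For $x,y\in\R^U$, apply (\ref{cos}) on each edge with $s=\nabla\frac{x+y}2$ and $t=\nabla\frac{x-y}2+a$. This gives
\[
W(\nabla x+a)\,W(\nabla y-a)\le W\Big(\nabla\frac{x+y}2\Big)^2\,M(a)^2.
\]
By the Pr\'ekopa--Leindler inequality, $I(a)I(-a)\le M(a)^2I(0)^2$. Since $w$ is even, $I(-a)=I(a)$, and the lemma follows.
\end{proof}

To prove Lemma \ref{L_max} we group the terms according to a short description of a maximum point. The idea of counting by greedily chosen descriptions goes back to Kleitman and Winston \cite{KW}.

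\begin{proof}[Proof of Lemma \ref{L_max}]
Fix $\varphi$ and put $\eta=1/26$. Write $M_\omega=M(\nabla\varphi+\pi\omega)$, and consider only those $\omega\in\Omega$ with $M_\omega>0$. For each of them choose a point $x_\omega\in\R^U$ where the maximum is attained, and put
\[
\theta_\omega=x_\omega+\varphi,\qquad z_\omega=e^{2i\theta_\omega}.
\]
Then
\begin{equation}\label{inside}
|\nabla\theta_\omega(e)+\pi\omega(e)|<\pi/2\ \text{ for all }e,
\qquad
M_\omega=\prod_{e}|\cos\nabla\theta_\omega(e)|.
\end{equation}
Since $|\cos t|\le\exp(-\frac12\sin^2t)$ and $|\nabla z_\omega(e)|=2|\sin\nabla\theta_\omega(e)|$, we have
\begin{equation}\label{M1}
M_\omega\le\exp\big(-D(z_\omega)/8\big).
\end{equation}

{\it Step 1: the description of $\omega$.} Apply Lemma \ref{L_greedy} to $z_\omega$, obtaining a set $T\subset U$ and a function $h_T$. For $v\in T$ let $\zeta(v)$ be an $82$nd root of unity nearest to $z_\omega(v)$. Then $|\zeta(v)-z_\omega(v)|\le\pi/82<\eta$. We call $(T,\zeta)$ the description of $\omega$.

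Let $g$ be the harmonic extension of the function equal to $e^{2i\varphi}$ on $F$ and to $\zeta$ on $T$. It depends only on the description. The values of $g-h_T$ are convex combinations of its values on $F\cup T$, so $\|g-h_T\|_\infty\le\eta$. Hence
\begin{equation}\label{close}
\|g-z_\omega\|_\infty\le2\eta.
\end{equation}

{\it Step 2: the number of terms with a given description.} Fix a description that occurs. By (\ref{close}), $g$ has no zeros. Choose $\psi:VX\to\R$ with $e^{2i\psi}=g/|g|$ and $\psi=\varphi$ on $F$.

Let $\omega$ have this description. By (\ref{close}), the angle between $g(v)$ and $z_\omega(v)$ is at most $\arcsin(2\eta)\le\pi\eta$. Therefore
\begin{equation}\label{theta}
\theta_\omega=\psi+y+\pi p\qquad\text{for some } y\in\R^U,\ p\in\Z^U\text{ with }\|y\|_\infty\le\pi\eta/2.
\end{equation}
The vector $\omega'=\omega+\nabla p$ lies in the coset of $\omega$, so it determines $\omega$. By (\ref{inside}) and (\ref{theta}), for each edge $e$ the integer $j=\omega'(e)$ satisfies
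\begin{equation}\label{j}
|\nabla\psi(e)+\pi j|<\pi/2+\pi\eta.
\end{equation}
This inequality has at most two integer solutions. Let $A$ be the set of edges for which it has two. The set $A$ depends only on the description, and at most $2^{|A|}$ elements of $\Omega$ have this description.

{\it Step 3: the size of these terms.} If $e\in A$, then (\ref{j}) holds for two consecutive integers. So $\nabla\psi(e)$ is within $\pi\eta$ of the set $\pi/2+\pi\Z$. By (\ref{theta}), $\nabla\theta_\omega(e)$ is within $2\pi\eta$ of this set, whence $|\cos\nabla\theta_\omega(e)|\le2\pi\eta<1/4$. It follows that
\begin{equation}\label{M2}
M_\omega\le4^{-|A|}.
\end{equation}
Taking the geometric mean of (\ref{M1}) and (\ref{M2}) and using (\ref{greedy}), we obtain
\[
M_\omega\le2^{-|A|}\exp\left(-\tfrac1{16}D^F(e^{2i\varphi})\right)\prod_{v\in T}\exp\left(-\frac{\eta^2}{16\,R_X(v,F)}\right).
\]
We have $16/\eta^2=10816<11000$. By Step 2, the terms with description $(T,\zeta)$ add up to at most
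\[
\exp\left(-\tfrac1{16}D^F(e^{2i\varphi})\right)\prod_{v\in T}\exp\left(-\frac1{11000\,R_X(v,F)}\right).
\]
There are $82^{|T|}$ choices of $\zeta$ for each $T$. Summing over all $T\subset U$ gives (\ref{max}).
\end{proof}

\section{Final remarks}

The factor in (\ref{main_eq}) cannot decrease faster than exponentially in $k$. Let $\sigma_e$ be a $k$-cycle for one edge $e$ and the identity for all other edges. This cover is connected, since a graph with even degrees has no bridge. In any Eulerian orientation of it the $k$ edges over $e$ all agree, or all disagree, with the reference direction. Each direction of $e$ occurs in half of the Eulerian orientations of $G$, so
\[
\EO(H)=2^{1-k}\,\EO(G)^k.
\]

Condition (\ref{cond}) excludes large graphs of bounded degree, and for them our argument says nothing. Replacing it by any fixed lower bound on the edge connectivity would already settle the whole conjecture. To see this, fix an odd $t$ and form $G_{t,L}$ by replacing each edge of $G$ with a path of length $L$ in which every step consists of $t$ parallel edges. This graph is $t$-edge-connected and has even degrees, and $H_{t,L}$ is a $k$-cover of it. In an Eulerian orientation the net flow along each new path is a constant odd number. As $L\to\infty$ the flows $\pm1$ dominate, so
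\[
\binom{t}{(t+1)/2}^{-Lm}\EO(G_{t,L})\longrightarrow\EO(G),
\]
and likewise for $H$ with $km$ in place of $m$. Hence (\ref{conj}) for the graphs $G_{t,L}$ would imply (\ref{conj}) for $G$.

\end{document}
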